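# Rates and fluctuations in the homotopy limit law for random geometric complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auffinger, Lerario and Lundberg proved that the empirical distribution of homotopy types of components of a random geometric complex converges in probability, without a rate. On surfaces we prove the exact rate $n^{-1/2}$ and a universal central limit theorem in total variation norm, for every radius including the critical one. In dimension at least three we prove that the error is polylogarithmic at the percolation threshold, and that it decays faster than every power of $\log n$ at every other radius.

## 1. Introduction

Let $M$ be a closed smooth Riemannian manifold of dimension $d\ge2$ and volume $1$. Let $X_1,X_2,\dots$ be independent uniform points of $M$, fix $\alpha>0$, and put
$$\mathcal U_n=\bigcup_{i\le n}B(X_i,\alpha n^{-1/d}).$$
Let $\hat\mu_n$ be the empirical distribution of the homotopy types of the components of $\mathcal U_n$. We regard it as an element of $\ell^1$, indexed by the homotopy types of finite connected complexes, with norm $\|\cdot\|$. Let $\alpha_c$ be the critical radius for percolation of balls centred at a unit-intensity Poisson process in $\mathbb R^d$.

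### Previous results

Auffinger, Lerario and Lundberg [ALL, Theorem 1.1] proved that there is a probability measure $\mu=\mu_{d,\alpha}$, charging exactly the types of connected Euclidean geometric complexes, such that
$$\Delta_n:=d_{TV}(\hat\mu_n,\mu)=\tfrac12\|\hat\mu_n-\mu\|\longrightarrow0\quad\text{in probability.}$$
Lerario and Mulas [LM] extended this to isotopy types, and Dowling and Lundberg [DL] proved a cubical analogue. These theorems give no rate.

Strong laws and finite-dimensional central limit theorems are known for component counts, Betti numbers and stabilizing functionals [Pe, Pe2, PY, YSA, GTT]. They do not give the order of $\Delta_n$, which involves infinitely many types at once. I know of no earlier rate for $\Delta_n$ and no central limit theorem for $\hat\mu_n$ in $\ell^1$.

Kahle asked whether $\mu$ detects $\alpha_c$; see [ALL, §1.2]. More specifically, [DL] asks whether $\mu$ has an exponential tail, measured by Betti numbers, when $\alpha<\alpha_c$.

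### New results

Throughout, $c,C>0$ denote constants depending only on $M$ and $\alpha$, and $n$ is sufficiently large. Put
$$r_n=\begin{cases}n^{-1/2},&d=2,\\ n^{-c},&d\ge3,\ \alpha<\alpha_c,\\ 1/\log n,&d\ge3,\ \alpha=\alpha_c,\\ \exp\big(-c(\log n)^{(d-1)/d}\big),&d\ge3,\ \alpha>\alpha_c.\end{cases}$$

**Theorem A.**

1. For all $d\ge2$, $\alpha>0$ and $t>0$,
$$cn^{-1/2}\le\mathbb E\Delta_n\le Cr_n,\qquad \mathbb P(\Delta_n>Cr_n+t)\le e^{-cnt^2}.$$
In particular, $\Delta_n\to0$ almost surely.
2. If $d=2$, then for every $\alpha>0$ the sequence $\sqrt n(\hat\mu_n-\mu)$ converges in law in $\ell^1$ to a nonzero centred Gaussian element $G$. The law of $G$ depends on $\alpha$ but not on $M$. Moreover, $\sqrt n\,\mathbb E\Delta_n\to\frac12\mathbb E\|G\|\in(0,\infty)$.
3. If $d\ge3$ and $\alpha=\alpha_c$, every probability measure with at most $n$ atoms is at total variation distance at least $(\log n)^{-C}$ from $\mu$. In particular, $\Delta_n\ge(\log n)^{-C}$ for every sample.

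Thus for $d\ge3$ the rate of convergence characterizes $\alpha_c$. So does the tail of the first Betti number $b_1$, although that tail is never exponential.

**Theorem B.** Let $d\ge3$ and let $m$ be large. Then
$$e^{-C\sqrt m\log m}\le\mu(b_1\ge m)\le e^{-cm^{1/3}}\quad(\alpha\ne\alpha_c),$$
$$m^{-C}\le\mu(b_1\ge m)\le Cm^{-1/2}\quad(\alpha=\alpha_c).$$

The critical lower bounds rest on Proposition 7, a polynomial lower bound at every scale for the density of large finite critical clusters. For $d\ge3$, I do not determine the optimal exponents, nor whether the supercritical bound in Theorem A is sharp.

## 2. Preliminaries

Rescale $M$ so that the balls have radius $1/2$. The resulting manifold $M_n$ has volume $V=n/\lambda$, where $\lambda=(2\alpha)^d$. Put $\lambda_c=(2\alpha_c)^d$. Let $\mathcal X_n$ be the sample, and let $\Pi_n$ and $\Pi$ be Poisson processes of intensity $\lambda$ on $M_n$ and $\mathbb R^d$. We write $\#$ for cardinality, $|\cdot|$ for volume, and $B_r$ for the Euclidean ball $B(0,r)$.

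Join points at distance at most $1$. A *cluster* is the vertex set of a component of this graph. For a finite cluster $S$, let $[S]$ be the homotopy type of its Čech complex, the nerve of its balls. This is also the type of the union of the balls [ALL, Lemma 2.1]. Let $S^+$ be the closed $1$-neighbourhood of $S$.

Points of different clusters are more than $1$ apart. Hence a ball of radius $r\ge1$ meets at most $Cr^d$ clusters. In particular, adding or moving one point changes
$$N=\sum_S\delta_{[S]}$$
by at most $C$ in norm. Put $\hat\nu_n=N(\mathcal X_n)/V$.

Let $S_0$ be the cluster of $0$ in $\Pi\cup\{0\}$. For a translation-invariant property $\mathcal A$ of finite sets, define the density
$$\nu(\mathcal A)=\lambda\,\mathbb E\big[(\#S_0)^{-1};\ S_0\text{ finite},\ S_0\in\mathcal A\big].$$
Mecke's formula gives, for bounded $W$ and summing over finite clusters of $\Pi$,
$$\mathbb E\sum_{S\in\mathcal A}\frac{\#(S\cap W)}{\#S}=|W|\,\nu(\mathcal A).\tag{1}$$
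We also write $\nu\in\ell^1$ for the vector of densities of the homotopy types. We will prove
$$\mathbb E\|\hat\nu_n-\nu\|\le Cr_n.\tag{2}$$
Since $\big\|\hat\mu_n-\nu/\|\nu\|\big\|\le2\|\hat\nu_n-\nu\|/\|\nu\|$, this identifies $\mu=\nu/\|\nu\|$ and gives $\mathbb E\Delta_n\le Cr_n$. McDiarmid's inequality for $\|\hat\nu_n-\nu\|$, which has differences at most $C/n$, then gives the probability bound in Theorem A(1).

We use the Mecke and Harris–FKG theorems [LP] and the BK inequality [vdB] for Poisson processes. We also use the following known estimates.

* **(P1)** If $\lambda<\lambda_c$, then $\mathbb P(\#S_0>k)\le Ce^{-ck}$.
* **(P2)** If $\lambda>\lambda_c$, then $\mathbb P(k<\#S_0<\infty)\le C\exp(-ck^{(d-1)/d})$.
* **(P3)** If $d=2$, $\lambda\le\lambda_c$ and $r$ is large, the union of the balls crosses $B_{2r}\setminus B_r$ with probability at most $1-c$.
* **(P4)** If $d=2$ and $\lambda>\lambda_c$, then with probability at least $1-Ce^{-cr}$ an unbounded component contains a circuit in $B_{2r}\setminus B_r$ surrounding $B_r$.

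For (P1) and (P2), see [Pe, Chapter 10]. Statements (P3) and (P4) are the usual annulus forms of the critical box-crossing property and of the exponential decay of vacant connections [ATT, Theorems 1.1 and 1.2].

## 3. Comparison with Euclidean space

Fix $x\in M_n$ and $L\ge1$ such that $\delta=L^2n^{-2/d}$ is small. Identify $B(x,10L)$ with $B_{10L}$ by normal coordinates. Distances and volumes are then Euclidean up to factors $1+O(\delta)$.

**The coupling.** We have $d_{TV}(\mathrm{Bin}(n,p),\mathrm{Po}(np))\le p$. So $\mathcal X_n$ and $\Pi_n$ can be made equal in the chart, except on a *failure event* of probability at most $CL^d/n\le C\delta$. Realize $\Pi_n$ and $\Pi$ in the chart as thinnings of one Poisson process, so that their symmetric difference has intensity $O(\delta)$.

Call a point a *defect* if either of the following holds:

* it lies in this symmetric difference;
* it belongs to a set of at most $d+1$ points of $\Pi$ whose smallest enclosing Euclidean ball has radius in $[\frac12-C\delta,\frac12+C\delta]$.

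By scaling, the $j$-tuples with a given first point and enclosing radius at most $r$ have measure $c_jr^{d(j-1)}$. Therefore defects have intensity $O(\delta)$. We claim:

> $(*)$ Off the failure event, a cluster of $\mathcal X_n$ or $\Pi$ that lies in $B_{3L}$ and has no defect within distance $2$ is a cluster of both processes, with the same Čech complex.

Indeed, the enclosing radius of a Euclidean set is attained by at most $d+1$ of its points, so the two metrics give the same faces. A point adjacent to the cluster in the other model is not a defect. It is therefore present and adjacent in both models, and already belongs to the cluster.

**Local averages.** For a set $I$ of integers, a superscript $I$ restricts a count to finite clusters with $\#S\in I$. Summing over clusters of $\mathcal X_n$, put
$$Y_x^I=\frac1{|B_L|}\sum_{\#S\in I}\frac{\#(S\cap B(x,L))}{\#S}\,\delta_{[S]}.$$
Define $Y^I$ in the same way from $\Pi$ and $B_L$. Both vectors have norm at most $C$, and $\mathbb EY^I=\nu^I$ by (1). Integrating $Y_x^I$ over $x\in M_n$ gives each cluster weight $1+O(\delta)$. Hence
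$$\|\mathbb E\hat\nu_n^I-\nu^I\|\le\sup_x\mathbb E\|Y_x^I-Y^I\|+C\delta\,\mathbb E\|\hat\nu_n^I\|.\tag{3}$$

**Lemma 1.** For $1\le k\le cn^{1/d}$,
$$\|\mathbb E\hat\nu_n^{\le k}-\nu^{\le k}\|\le Ck^2n^{-2/d}.$$
Consequently $\|\mathbb E\hat\nu_n-\nu\|\le Cn^{-2/(3d)}$.

*Proof.* Take $L=k$. Every cluster counted in the local averages lies in $B_{3L}$. The chart contains $O(\delta L^d)$ defects on average, and each is within distance $2$ of at most $C$ clusters. The first bound follows from $(*)$ and (3).

Both $\hat\nu_n^{>k}$ and $\nu^{>k}$ have norm at most $\lambda/k$. Taking $k\asymp n^{2/(3d)}$ gives the second bound. ∎

## 4. General upper and lower bounds

**Lemma 2.** For each $k\ge1$ there is a set $\Gamma_k$ of at most $e^{Ck}$ homotopy types such that
$$\nu(\Gamma_k^c)\le\nu(\#S>k)+\lambda e^{-k}.$$

*Proof.* Put $\phi(j)=j\log(ej)$. By Helly's theorem, the Čech complex of $j$ labelled points in $\mathbb R^d$ is determined by its faces with at most $d+1$ vertices. Each such face is described by a fixed semialgebraic condition. The complex is therefore determined by the signs of $O(j^{d+1})$ polynomials of bounded degree in $dj$ variables. A family of $s$ polynomials of bounded degree in $v$ variables has at most $(Cs)^v$ sign patterns [PR]. So there are at most $e^{C\phi(j)}$ such complexes.

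Tile $\mathbb R^d$ by unit cubes. Let $k_z$ be the number of points of $S$ in cube $z$, and put $H(S)=\sum_{k_z>0}\phi(k_z)$. The occupied cubes form a connected set, allowing diagonal adjacency. There are at most $C^k$ connected sets of at most $k$ cubes containing a given cube. Hence clusters with $\#S\le k$ have at most $C^k$ occupation vectors, up to translation.

Every face lies in a block of $3^d$ cubes centred at an occupied cube. Apply the first paragraph to each block. This shows that a given occupation vector allows at most $e^{CH(S)}$ complexes. For fixed $K$, the clusters with $\#S\le k$ and $H(S)\le Kk$ therefore have at most $e^{C(K)k}$ types. Let $\Gamma_k$ be the set of these types.

If $\xi$ is Poisson with mean $\lambda$, then $\mathbb Ee^{\phi(\xi+1)/2}<\infty$. A union bound over connected sets of cubes gives
$$\mathbb P(\#S_0\le k,\ H(S_0)>Kk)\le C^ke^{-Kk/2}.$$
This is at most $e^{-k}$ when $K$ is large. ∎

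By the Efron–Stein inequality, each coordinate of $\hat\nu_n$ has variance at most $C/n$. Therefore
$$\mathbb E\|\hat\nu_n-\nu\|\le Ce^{Ck}n^{-1/2}+2\nu(\Gamma_k^c)+3\|\mathbb E\hat\nu_n-\nu\|.$$
Take $k=\lceil c\log n\rceil$ with $c$ small. Lemmas 1 and 2 give
$$\mathbb E\|\hat\nu_n-\nu\|\le Cn^{-c}+2\nu(\#S>c\log n).\tag{4}$$
Together with (P1), (P2) and $\nu(\#S>k)\le\lambda/k$, this proves (2) for $d\ge3$.

**The lower bound in Theorem A(1).** Choose at least $cn$ disjoint balls $B(z_i,4)$ in $M_n$. Call one *active* if it contains exactly two sample points and both lie in $B(z_i,2)$. The number of active balls has mean at least $cn$ and bounded differences. So it is at least $c'n$ with probability tending to $1$. The same holds for the number $K$ of noncontractible clusters, by (4) and because $\mu$ charges the circle.

Condition on the set of active balls and on the points outside them. This determines $K$. The active balls independently contribute one or two clusters, each possibility having probability at least $c$. So the total number $b_0$ of clusters has conditional point probabilities at most $Cn^{-1/2}$. Since $b_0\le n$, the possible values of $K/b_0=1-\hat\mu_n(\mathrm{point})$ are at least $c/n$ apart. Thus
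$$\mathbb P(\Delta_n\le\varepsilon n^{-1/2})\le C\varepsilon+o(1),\tag{5}$$
which gives $\mathbb E\Delta_n\ge cn^{-1/2}$.

## 5. Surfaces

In this section $d=2$ and $L_*=n^{3/10}$.

**Lemma 3.** There is $\eta\in(0,1/4]$ such that the following hold at every point $z$, for each of $\Pi$, $\Pi_n$, $\mathcal X_n$ and $\mathcal X_n\setminus\{X_1\}$.

(a) For $C\le L\le L_*$, the expected number of clusters of diameter greater than $L$ meeting $B(z,L)$ is at most $C$.

(b) Insert up to three given points in $B(z,5)$. For $1\le k\le n$, the probability that $B(z,5)$ meets a cluster with more than $k$ points and diameter at most $L_*$ is at most $Ck^{-\eta}$.

*Proof.* Use the chart of Section 3 at scale $L_*$, so that $\delta=n^{-2/5}$. The union of balls of $\Pi_n$ is sandwiched between two Euclidean Poisson models, with intensities $\lambda(1\pm C\delta)$ and radii $(1\pm C\delta)/2$. After dilation, these have radius $1/2$ and intensity $\lambda(1+O(\delta))$.

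If $\lambda>\lambda_c$, the lower model dominates a fixed supercritical model, so it satisfies (P4). If $\lambda\le\lambda_c$, changing the intensity by $O(\delta)$ changes the law in the chart by $O(\delta L_*)=o(1)$ in total variation. So the upper model satisfies (P3) for annuli in the chart. For $\Pi$ no comparison is needed.

(a) Each cluster in question crosses one of boundedly many annuli with radii $r=L/10$ and $2r$. At most $Cr$ clusters can cross such an annulus. If $\lambda\le\lambda_c$, the BK inequality bounds the probability of $j$ crossing clusters by $(1-c)^j$. If $\lambda>\lambda_c$, at most one cluster crosses, except with probability $Ce^{-cr}$.

(b) We may assume $k$ is large. Put $\rho=k^{1/4}$. The ball $B(z,\rho)$ contains more than $k$ points with probability at most $Ck^{-1/2}$. Otherwise the cluster leaves this ball. If $\lambda\le\lambda_c$, the upper model must then cross $c\log k$ well-separated annuli, which has probability at most $k^{-\eta}$. If $\lambda>\lambda_c$, (P4) shows that any such cluster has diameter greater than $L_*$, except with probability $Ce^{-c\rho}$.

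For the two binomial processes, the coupling with $\Pi_n$ fails with probability $O(n^{-2/5})$. This adds $O(rn^{-2/5})=O(1)$ in (a) and $O(k^{-2/5})$ in (b). ∎

**Lemma 4.** $\|\mathbb E\hat\nu_n-\nu\|=o(n^{-1/2})$.

*Proof.* Put $k=\lfloor n^{1/8}\rfloor$. By Lemma 1, clusters with at most $k$ points contribute $O(n^{-3/4})$.

For $I=(k,\infty)$, use (3) with $L=n^{1/4+\eta/32}$ and $\delta=L^2/n$. The last term of (3) is $O(\delta/k)$. By $(*)$, there are three contributions to $\mathbb E\|Y_x^I-Y^I\|$.

* *The failure event.* Except with probability $Ce^{-cL^2}$, both processes have $O(L^2)$ points in $B_L$, and then both vectors have norm $O(1/k)$. The contribution is $O(\delta/k+e^{-cL^2})$.
* *Clusters of diameter greater than $L$.* By Lemma 3(a), they contribute $O(L^{-2})$.
* *Clusters of diameter at most $L$ near a defect.* Apply Mecke's formula to the at most three points producing the defect, and then Lemma 3(b) for $\Pi$ and $\Pi_n$. The expected number of defects near such a cluster is $O(\delta L^2k^{-\eta})$. The contribution is $O(\delta k^{-\eta})$.

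The total is $O(n^{-1/2-\eta/16})$. ∎

**Lemma 5.** Write $N=N(\mathcal X_n)$. For each fixed $k\ge1$,
$$\limsup_{n\to\infty}n^{-1/2}\,\mathbb E\|N^{>k}-\mathbb EN^{>k}\|\le Ck^{-\eta/8}.$$

*Proof.* Call a cluster *intermediate* if $k<\#S\le\sqrt n$ and $\operatorname{diam}S\le L_*$. By Lemma 3, the expected number of other clusters with $\#S>k$ is at most
$$Cn/L_*^2+Cn^{1/2-\eta/2}=o(\sqrt n).$$
We may therefore discard them.

An intermediate cluster lies in a chart. Slightly larger open balls have the same nerve, so the cluster has the type of a connected open planar set, which is a wedge of circles. Let $Z_j$ be the number of intermediate clusters with $b_1=j$, and let $W_j$ be their total number of points. We claim that
$$\operatorname{Var}Z_j\le C\,\mathbb EZ_j+\frac Cn(\mathbb EW_j)^2.\tag{6}$$

Call distinct clusters $S,S'$ *close* if $S^+\cap S'^+\ne\emptyset$. Any family of $m$ clusters contains at most $Cm$ close pairs, by the following sampling argument of Clarkson–Shor type [CS].

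For each close pair, choose a geodesic of length at most $2$ between points of the two clusters. Keep each cluster independently with probability $1/2$. Retain a geodesic if its two clusters are kept and no other kept cluster is within distance $10$ of it. Each geodesic is retained with probability at least $c$. The retained geodesics are pairwise disjoint and avoid the balls of the other kept clusters. They therefore define a simple graph on at most $m$ vertices that embeds in $M$. By Euler's formula it has at most $3m+C$ edges. Taking expectations proves the bound on close pairs.

Thus equal and close pairs contribute at most $C\mathbb EZ_j$ to $\mathbb EZ_j^2$. For the other pairs, let $f(\mathbf x)$ indicate that the tuple $\mathbf x$ is connected and intermediate, with $b_1=j$. Put $v(\mathbf x)=|\mathbf x^+|/V$. Integrating against normalized volume,
$$\mathbb EZ_j=\sum_a\binom na\int f(\mathbf x)(1-v(\mathbf x))^{n-a}\,d\mathbf x.$$
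Writing $v=v(\mathbf x)$ and $w=v(\mathbf y)$, the remaining pairs contribute at most
$$\sum_{a,b\le\sqrt n}\binom na\binom nb\iint f(\mathbf x)f(\mathbf y)(1-v-w)^{n-a-b}\,d\mathbf x\,d\mathbf y.$$
Here $v\le Ca/n$, $w\le Cb/n$ and $ab\le n$. Since $1-v-w\le(1-v)(1-w)$,
$$(1-v-w)^{n-a-b}\le(1-v)^{n-a}(1-w)^{n-b}(1+Cab/n).$$
This proves (6).

Let $S_1$ be the cluster of $X_1$, and let $E$ be the event that it is intermediate. Lemma 3(b) gives
$$\sum_j\mathbb EW_j=n\mathbb P(E)\le Cnk^{-\eta},\qquad\mathbb E[(\#S_1)^{\eta/2};E]\le Ck^{-\eta/2}.$$
A cluster with $e\ge1$ edges satisfies $1+b_1\le e\le(\#S)^2$. The degree of $X_1$ has bounded second moment. By Cauchy–Schwarz,
$$\sum_j(1+j)^{1+\eta/8}\,\mathbb EZ_j\le n\,\mathbb E[\deg(X_1)(\#S_1)^{\eta/4};E]\le Cnk^{-\eta/4}.$$
A second application of Cauchy–Schwarz gives $\sum_j\sqrt{\mathbb EZ_j}\le C\sqrt n\,k^{-\eta/8}$. Summing the square roots of (6) proves the lemma. ∎

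The vector $N^{\le1}$ has one nonzero coordinate, of variance $O(n)$. So Lemma 4 and Lemma 5 with $k=1$ prove (2) for $d=2$. This completes Theorem A(1).

**Lemma 6.** For fixed $k$, the vector $n^{-1/2}(N^{\le k}-\mathbb EN^{\le k})$ converges in law to a centred Gaussian vector $G_k$ whose law does not depend on $M$.

*Proof.* Only finitely many types occur, so it suffices to treat a linear functional $F$ of $N^{\le k}$. The increment $D_xF(\mathcal X)=F(\mathcal X\cup\{x\})-F(\mathcal X)$ is bounded and depends only on $\mathcal X\cap B(x,k+2)$. Put
$$g_i(x)=\mathbb E[D_xF(\mathcal X_n\setminus\{X_i\})\mid X_1,\dots,X_{i-1}].$$
With integrals against normalized volume, the Doob martingale of $F$ has bounded increments $g_i(X_i)-\int g_i$. Their conditional variances are $\int g_i^2-(\int g_i)^2$.

Moving one sample point changes $g_i$ only on two balls of radius $k+2$. By Efron–Stein, $\int g_i$ and $\int g_i^2$ have variance $O_k(1/n)$.

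Suppose $i/n\to t$. In $B(x,k+2)$, the revealed and unrevealed points converge to independent Poisson processes $\Pi'$ and $\Pi''$ of intensities $t\lambda$ and $(1-t)\lambda$. By the coupling of Section 3, the complexes agree with probability tending to $1$, uniformly in $x$. The first two moments of $g_i(x)$ therefore converge to those of
$$h_t=\mathbb E[D_0F(\Pi'\cup\Pi'')\mid\Pi'].$$
For the second moment, use two independent copies of the unrevealed points.

By bounded convergence, the average of the conditional variances converges in $L^1$ to $\int_0^1\operatorname{Var}h_t\,dt$. The martingale central limit theorem finishes the proof. ∎

**Proof of Theorem A(2).** By Lemmas 5 and 6, the laws of $G_k$ are Cauchy in the bounded-Lipschitz metric on probability measures on $\ell^1$. Their limit is the law of a centred Gaussian element $G_\infty$, and $n^{-1/2}(N-\mathbb EN)\Rightarrow G_\infty$. Lemma 4 now gives $\sqrt n(\hat\nu_n-\nu)\Rightarrow\lambda G_\infty$.

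Let $\sigma$ denote the sum of the coordinates. Then
$$\hat\mu_n-\mu=\frac{(\hat\nu_n-\nu)-\sigma(\hat\nu_n-\nu)\,\mu}{\sigma(\hat\nu_n)}.$$
So the central limit theorem holds with $G=\lambda(G_\infty-\sigma(G_\infty)\mu)/\|\nu\|$. This element is nonzero by (5). The probability bound in part (1) makes $\sqrt n\Delta_n$ uniformly integrable, so the means converge. ∎

## 6. Large finite clusters at criticality

**Proposition 7.** Let $d\ge3$ and $\lambda=\lambda_c$. There is $A=A(d)$ such that $\nu(\operatorname{diam}S\ge L)\ge L^{-A}$ for all large integers $L$.

Recall that $\nu$ counts only finite clusters. For lattice percolation, Cerf [Ce2] proved that either there is no infinite critical cluster or the finite-cluster tail is not a stretched exponential. Absence of an infinite critical cluster has since been announced for lattice models; see for example [OA]. We use neither result.

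Steps 1 and 2 below are continuum forms of arguments of Cerf [Ce1] and of Aizenman, Kesten and Newman [AKN]. The additional ingredient is the isoperimetric estimate in Step 3.

*Proof.* Write $\Lambda_r=[-r,r]^d$.

**Step 0: a priori bounds and set-up.** For every $r\ge1$,
$$\mathbb P(\text{a path of }\Pi\text{ joins }\Lambda_r\text{ to }\Lambda_{3r}^c)\ge c.\tag{7}$$
Otherwise this local event would still have small probability at a slightly larger intensity. A Peierls argument on cubes of side $2r$ would then exclude percolation at that intensity.

For $r=|x-y|\ge1$, it follows that
$$\mathbb P\big(x\text{ is joined to }y\text{ in }(\Pi\cap B(x,r+3))\cup\{x,y\}\big)\ge cr^{-2d}.\tag{8}$$
Indeed, by (7) and a union bound, a path from $B(x,1/4)$ leaves $B(x,r)$ with probability at least $cr^{-d}$. Stop it when it first leaves. Its endpoint is within distance $2$ of one of $Cr^{d-1}$ fixed points on the sphere. So for some point of the sphere, and by isotropy for $y$, such a path ends within distance $2$ of that point with probability at least $cr^{-2d}$. By FKG, requiring a point in every cube of a fine grid meeting $B(y,2)$ costs only a constant factor. This proves (8).

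Put $\ell=L^2$ and $R_0=\ell^{300d}$. Suppose, for a contradiction, that $L$ is large and
$$\nu(\operatorname{diam}S\ge L)\le R_0^{-2d-3}.\tag{9}$$
Tile space by *cells* of side $\ell$ centred at $\ell\mathbb Z^d$. Call a cell *void* if it meets no cluster, finite or infinite, of diameter greater than $R_0^2$.

Apply (7) in $cL^d$ disjoint subcubes of a cell. The cell meets a cluster of diameter at least $L$, except with probability $e^{-cL^d}$. By (1) and (9), it meets one with diameter in $[L,R_0^2]$ with probability at most $CR_0^{-3}$. Hence
$$\mathbb P(\text{a given cell is void})\le R_0^{-2}.\tag{10}$$

For a cube $D$, a *$D$-cluster* is a cluster of $\Pi\cap D$. It is *long* if it has a point within distance $1$ of $\partial D$. If $D\subset D'$, then points of $D$ in distinct long $D'$-clusters lie in distinct long $D$-clusters. We use this monotonicity repeatedly.

Let $m_D(z)$ be the number of long $D$-clusters meeting $B(z,1)$. Define
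$$p(R)=\mathbb P(m_{\Lambda_R}(0)\ge2),\qquad u(R)=\mathbb P(\text{two distinct long }\Lambda_R\text{-clusters meet }\Lambda_{2\ell}).$$

**Step 1: from a cell to a point.** We show that for $R\ge R_0$,
$$u(2R)\le C\ell^{5d}p(R)+e^{-\ell}.\tag{11}$$
Let $D=\Lambda_{2R}$. Choose $W=\Lambda_{C\ell}$ containing $B(x,|x-y|+3)$ for all $x,y\in\Lambda_{2\ell}$. Let $E_{xy}$ be the event that $x$ and $y$ lie in distinct long clusters of $(\Pi\cap D)\cup\{x,y\}$.

Condition on the cluster $S$ of $x$ in $(\Pi\cap D)\cup\{x\}$, and assume that $S$ is long and $y\notin S^+$. The remaining points form a Poisson process $\Pi'$ on $D\setminus S^+$. Let $S'$ be the cluster of $y$ in $\Pi'\cup\{y\}$, and put
$$J=|S^+\cap S'^+\cap W|.$$
Complete $\Pi'$ by an independent Poisson process on $S^+$. On any path from $y$ to $x$ in $W$, the first point in $S^+$ is a new Poisson point lying in $S^+\cap S'^+\cap W$. So (8) gives $\lambda\,\mathbb E[J\mid S]\ge c\ell^{-2d}$.

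Both $J$ and the event that $S'$ is long are increasing in $\Pi'$. By FKG,
$$\mathbb E[J;E_{xy}]\ge c\ell^{-2d}\,\mathbb P(E_{xy}).$$
Integrate over $x,y\in\Lambda_{2\ell}$ and apply Mecke's formula to both sides. With $K=\#(\Pi\cap\Lambda_{2\ell})$, we get
$$c\ell^{-2d}u(2R)\le\mathbb E\big[K^2\,|\{z\in W:m_D(z)\ge2\}|\big].$$
For $z\in W$ we have $\mathbb P(m_D(z)\ge2)\le p(R)$. The event $K>2\mathbb EK$ contributes at most $Ce^{-c\ell^d}$. This proves (11).

**Step 2: a square-root bound.** Now let $D=\Lambda_{4R}$. For a $D$-cluster $S$, put
$$k_S=\#(S\cap\Lambda_R),\qquad v_S=\lambda|S^+\cap\Lambda_R|.$$
A point inserted at $z\in\Lambda_R$ lies in a long cluster exactly when $m_D(z)\ge1$. Mecke's formula gives
$$\mathbb E\sum_{S\text{ long}}(v_S-k_S)=\lambda\int_{\Lambda_R}\mathbb E(m_D(z)-1)_+\,dz\ge cR^dp(5R).$$
It also gives, for $f\ge0$,
$$\mathbb E\sum_Sf(S)=\sum_{j\ge1}\frac{\lambda^j}{j!}\int_{D^j}f(\mathbf x)\mathbf 1\{\mathbf x\text{ connected}\}\,e^{-\lambda|\mathbf x^+\cap D|}\,d\mathbf x.$$
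Take $f(S)=\exp(-tk_S+(1-e^{-t})v_S)$ with $t>0$. The right side is then the expected number of $D$-clusters when the intensity in $\Lambda_R$ is lowered to $\lambda e^{-t}$. This is at most $CR^d$. Since $1-e^{-t}\ge t-t^2/2$,
$$\mathbb E\sum_S\exp\big(t(v_S-k_S)-t^2v_S/2\big)\le CR^d.$$
Apply Markov's inequality with $t=j^{-1/2}$, for each of the $O(R^d)$ possible positive values $j$ of $\lceil v_S\rceil$. Except with probability $CR^{-2d}$, every cluster satisfies $v_S-k_S\le4d\sqrt{\lceil v_S\rceil}\log R$. Also $\sum_Sv_S\le CR^d$ always. Therefore
$$R^dp(5R)\le C\log R\ \mathbb E\sum_{S\text{ long}}\sqrt{\lceil v_S\rceil}+CR^{-d}.\tag{12}$$

**Step 3: isoperimetry.** Let $R_0\le R\le10^8R_0$. For a long $D$-cluster $S$ with $v_S>0$, let $T_S$ be the set of cells contained in $\Lambda_{2R}$ that meet $S$. Then $\lceil v_S\rceil\le C\ell^d\,\#T_S$. Since $S$ crosses $\Lambda_{2R}\setminus\Lambda_{R+1}$, we also have $\#T_S\ge R/(2\ell)$.

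Let $\partial T_S$ be the edge boundary in the lattice of cells. The lattice isoperimetric inequality gives $\#\partial T_S\ge(\#T_S)^{1-1/d}$. As $\frac12-\frac1d\ge\frac16$,
$$\sqrt{\lceil v_S\rceil}\le C\ell^{d/2}(\ell/R)^{1/6}\,\#\partial T_S.\tag{13}$$

Suppose $Q\in T_S$ has a neighbour $Q'\notin T_S$. Then one of the following holds:

* $Q'$ is not contained in $\Lambda_{2R}$;
* $Q'$ is void;
* $Q'$ meets a long $D$-cluster other than $S$.

In the last case, the event defining $u(R)$ occurs around the centre of $Q$. Each cell meets at most $C\ell^d$ clusters. By (10),
$$\mathbb E\sum_S\#\partial T_S\le CR^d\big(\ell/R+R_0^{-2}+u(R)\big).$$
Combining this with (12) and (13) gives
$$p(5R)\le C\ell^dR^{-1/6}(\log R)\,\big(u(R)+R^{-1}\big).$$
Now apply (11) at scale $5R$. We have $\ell^{6d}=R_0^{1/50}$ and $\frac16-\frac1{50}>\frac17$. So for large $L$,
$$u(10R)\le R_0^{-1/7}\big(u(R)+R_0^{-1}\big).$$
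Start from $u(R_0)\le1$ and iterate eight times. With $R_1=10^8R_0$, this gives
$$u(R_1)\le9R_0^{-8/7}.\tag{14}$$

**Step 4: contradiction.** Call a cell with centre $z$ *good* if both of the following hold:

* it meets a long $(z+\Lambda_{2R_1})$-cluster;
* at most one long $(z+\Lambda_{R_1})$-cluster meets $z+\Lambda_{2\ell}$.

For adjacent good cells, any points witnessing the first condition are joined, by the second condition. An infinite path of good cells therefore yields an infinite cluster.

Declare a bond of $R_1\mathbb Z^d$ open if all cells centred on it are good. By (10) and (14), a bond is closed with probability $O(R_0^{-1/7})$. Its state depends only on the points within sup-distance $2R_1$ of it. So the same bound holds at some intensity slightly below $\lambda_c$.

The dependence range of this bond process, in lattice units, does not depend on $L$. Such a process percolates once its density is close enough to $1$ [LSS]. For large $L$ we obtain percolation below $\lambda_c$, which is impossible. Hence (9) is false, and the proposition holds with $A=600d(2d+3)$. ∎

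## 7. Large clusters have many homotopy types

The next lemma is a quantitative pattern theorem, in the spirit of [Ma] and of the "eggs" of [DL]. Knot groups make the patterns visible in the homotopy type.

**Lemma 8.** Let $d\ge3$ and $\lambda>0$. For every large $m$ there are an integer $L_m\in[m,m^C]$ and an event $H_m$ such that:

(a) $\mathbb P(\operatorname{diam}S_0\ge L_m,\ H_m^c)\le me^{-m}$;

(b) $\mathbb P(H_m,\ S_0\text{ finite},\ [S_0]=\gamma)\le me^{-m}$ for every type $\gamma$;

(c) if $H_m$ occurs and $S_0$ is finite, then $b_1([S_0])\ge m$.

We use the following classical facts.

* For large $s$ there are at least $2^{s-5}$ two-bridge knots with $s$ crossings, up to mirror image [ES]. They are prime, and each is the plat closure of a four-strand braid with $O(s)$ crossings [BZ].
* Prime knots with isomorphic groups agree up to mirror image [Wh, GL].
* The group of a nontrivial knot is noncyclic and freely indecomposable, since its exterior is irreducible with incompressible boundary [He, Chapter 7].
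* By the Grushko–Kurosh theorem, the multiplicity of such a group as a free factor of a finitely generated group is well defined and additive under free products.

*Proof.* **Patterns.** Put $h=5/9$ and regard $h\mathbb Z^3$ as a subset of $\mathbb R^d$. A *realization* of a finite set $P\subset h\mathbb Z^3$ consists of one point in each ball $B(z,h/100)$, $z\in P$.

The Čech complex of a realization is the nerve of the closed three-dimensional cubes of side $h$ centred at $P$. To see this, note that the balls have radius $0.9h$. If two lattice points differ by at least $2h$ in some coordinate, the corresponding balls are disjoint. If a set of lattice points contains no such pair, its realization lies within $(\sqrt3/2+0.01)h<0.9h$ of a common point. So a realization has the homotopy type of the union of the cubes.

Draw each two-bridge knot with $s$ crossings as a polygon in $4h\mathbb Z^3$, well inside a fixed lattice box $P_0\subset h\mathbb Z^3$ of dimensions $O(s)\times O(1)\times O(1)$. Delete from $P_0$ the points on the polygon. The remaining cubes form a box with a regular neighbourhood of the knot removed. Their fundamental group is the knot group.

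These patterns have only $O(s)$ possible cardinalities. So for some $s\le C\log m$ we can choose patterns $P_1,\dots,P_m$ of equal cardinality whose groups $K_1,\dots,K_m$ are pairwise nonisomorphic.

**Capsules.** Let $Q=[-as,as]\times[-a,a]^{d-1}$, where $a$ is a fixed integer large enough that $P_0$ lies in $Q$ at distance at least $10$ from $\partial Q$. The *wall* is the part of $Q$ within distance $1$ of $\partial Q$. Subdivide it into $O(s)$ equal cubes of diameter at most $1/10$.

The *stem* is a row $z_1,z_2,\dots$ of consecutive lattice points leaving the middle of a face of $P_0$ perpendicularly. It continues as long as $B(z_j,h/100)$ avoids the wall.

Call $Q$ a *capsule with label $i$* if:

* every small cube of the wall contains a point of $\Pi$;
* the points of $\Pi$ in the rest of $Q$ are exactly a realization of $P_i$ together with the stem.

The realization of $P_i$ is the *core*. All labels have the same probability, and $Q$ is a capsule with probability $q\ge e^{-Cs}\ge m^{-C}$. All points of a capsule belong to one cluster. The only point outside the core that is adjacent to it is the point near $z_1$. So the core contributes a wedge summand with fundamental group $K_i$.

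Tile $\mathbb R^d$ by translates of $Q$ and define capsules by translation, ignoring the central tile. Let $H_m$ be the event that $S_0$ contains at least $m$ capsules. Knot groups have abelianization $\mathbb Z$, so (c) holds.

**Proof of (b).** Condition on the set of capsules and on all points outside their cores. This determines whether $S_0$ is finite and which capsules it contains. The labels are independent and uniform. If $S_0$ is finite and contains $n_i$ capsules with label $i$, its fundamental group is
$$K*K_1^{*n_1}*\dots*K_m^{*n_m},$$
where $K$ is fixed by the conditioning. Hence $[S_0]$ determines $(n_1,\dots,n_m)$.

With exactly $m$ capsules, each value of this multinomial vector has probability at most $m!/m^m\le me^{-m}$. Adding further independent labels cannot increase the largest point probability. This proves (b).

**Proof of (a).** Put $D_j=(2j+1)Q$, and let $\mathcal F_j$ be generated by $\Pi\cap D_j$. Let $U_j$ be the cluster of $0$ in $(\Pi\cap D_j)\cup\{0\}$. Let $E_j$ be the event that $U_j^+\setminus D_j$ contains a point of $\Pi$.

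On $E_j$, select the first tile, in a fixed order, that contains such a point. This tile lies in the shell between $D_j$ and $D_{j+1}$, and the point lies in its wall. Say that step $j$ *succeeds* if the tile is a capsule. In that case the capsule belongs to $S_0$.

Given $\mathcal F_j$ and the selected tile, the process in that tile is Poisson conditioned on an increasing event of its wall. By FKG and the independence of wall and interior, the step succeeds with probability at least $q$. Thus
$$\mathbb P(E_j\text{ occurs and step }j\text{ does not succeed}\mid\mathcal F_j)\le1-q,$$
and this event belongs to $\mathcal F_{j+1}$.

Put $b=\lceil m/q\rceil$ and $L_m=\lceil\operatorname{diam}D_{mb}\rceil+1\le m^C$. If $\operatorname{diam}S_0\ge L_m$, then $E_j$ occurs for all $j<mb$. Divide these steps into $m$ blocks of length $b$. The probability that all the $E_j$ occur and some block has no success is at most $m(1-q)^b\le me^{-m}$. Different steps select different tiles, so (a) follows. ∎

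**Proof of Theorem A(3).** Let $\Gamma$ be any set of at most $n$ types, and put $m=\lceil2\log n\rceil$. By Lemma 8,
$$\nu(\operatorname{diam}S\ge L_m,\ [S]\in\Gamma)\le\lambda(n+1)me^{-m}\le C\frac{\log n}n.$$
Proposition 7 then gives
$$\nu(\Gamma^c)\ge L_m^{-A}-C\frac{\log n}n\ge(\log n)^{-C}.$$
A probability measure supported on $\Gamma$ is at distance at least $\nu(\Gamma^c)/\|\nu\|$ from $\mu$. ∎

## 8. Proof of Theorem B

Since $b_1\le(\#S)^2$, the upper bounds follow from (P1), (P2) and $\nu(\#S\ge k)\le\lambda/k$. At $\alpha_c$, Proposition 7 and Lemma 8(a),(c) give
$$\nu(b_1\ge m)\ge L_m^{-A}-\lambda me^{-m}\ge m^{-C}.$$

For the remaining lower bound we use a variant of the linked-circles construction of Edelsbrunner and Pach [EP]. For large $k$, put $D=1-k^{-7}$ and $t_i=ik^{-3}$ for $1\le i\le k$. In $\mathbb R^3\subset\mathbb R^d$, let
$$x_i=\Big(t_i,\,0,\,\frac{t_i^2}{2D}\Big),\qquad y_j=\Big(0,\,t_j,\,D-\frac{t_j^2}{2D}\Big).$$
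Then $|x_i-y_j|^2=D^2+O(k^{-8})$. After moving each point by at most $k^{-8}$, we still have $1-2k^{-7}\le|x_i-y_j|<1$, and distinct points are at least $k^{-3}/2$ apart.

If a point $o$ is within $1/2$ of both $x_i$ and $y_j$, the parallelogram law gives $|x_i+y_j-2o|^2\le4k^{-7}$. A face $\{x_i,x_{i'},y_j\}$ would thus force $|x_i-x_{i'}|\le4k^{-7/2}$, which is impossible. The same holds with the two families exchanged. The Čech complex therefore consists of two simplices joined by $k^2$ edges, and it has $b_1=k^2-1$.

With probability at least $c(ck^{-8d})^{2k}\ge e^{-Ck\log k}$, the set $\Pi\cap B_3$ is such a configuration, and it is then a cluster. Apply (1) with $k=\lceil\sqrt{m+1}\rceil$. ∎
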